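\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath, amssymb}

\newcommand\FF{\mathbb{F}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\GG{\mathfrak{g}}
\newcommand\ad{\mathop{\mathrm{ad}}}
\newcommand\gr{\mathop{\mathrm{gr}}}
\newcommand\tr{\mathop{\mathrm{tr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Local Nilpotence in Engel $n$-Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be an $n$-Lie algebra, where $n \ge 3$.
If $W$ satisfies an Engel identity, then $W$ is locally nilpotent;
the ring of scalars is arbitrary.
If $W$ is an algebra over a field and its multiplications are algebraic of
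bounded degree, then $W$ is locally finite-dimensional.
In characteristic $0$, the nilpotence of a finitely generated $W$ can be
tested on the Lie brackets obtained by fixing $n-2$ of the generators.
\end{abstract}


\section{Introduction}
\label{sec-intro}

Filippov \cite{FIL} extended the definition of a Lie algebra to brackets with
$n$ arguments. We write operators on the right, and we put $r = n-1$
throughout. Scalars come from any commutative ring with $1$, unless a field
is specified.

\begin{definition}
An \emph{$n$-Lie algebra} is a module $W$ with an alternating $n$-linear
bracket for which every \emph{multiplication}
\[
D(a_1,\ldots,a_r) :\ x \mapsto [x,a_1,\ldots,a_r]
\]
is a derivation of the bracket.
\end{definition}

\begin{definition}
A set of operators is \emph{nilpotent} iff, for some $N$, all products of $N$
of its members are zero. $W$ is \emph{nilpotent} iff the set of all its
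multiplications is nilpotent. $W$ is \emph{$k$-Engel} iff
$D(a_1,\ldots,a_r)^k = 0$ for all $a_1, \ldots, a_r \in W$.
\end{definition}

The arity can be lowered by fixing some of the arguments:

\begin{lemma}[\cite{FIL}]
If $c = (c_1,\ldots,c_j)$ and $j \le n-2$, then the bracket
$[x_1,\ldots,x_{n-j},c]$ makes $W$ into an $(n-j)$-Lie algebra $W(c)$.
\end{lemma}
\begin{proof}
The multiplications of $W(c)$ are derivations of $W$ which kill each $c_i$.
\end{proof}

The \textit{Engel problem} asks whether a finitely generated $k$-Engel algebra
must be nilpotent. For Lie algebras, it was solved by Kostrikin \cite{KOS} in
characteristic $0$ or $p > k$, and by Zelmanov \cite{ZA, ZB} in general; the
strongest form of Zelmanov's theorem is in \cite{ZC}. For Malcev algebras, see
\cite[\S5]{GSZ} and the work of Filippov used there. For $n$-Lie algebras with
$n \ge 3$, Kasymov \cite{KAS} proved Engel's theorem in finite dimension, and
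later work such as \cite{BAR, GCM} also assumes finite dimension. We know of no
earlier solution of the Engel problem for any $n \ge 3$, in any
characteristic. One cannot simply apply Zelmanov's theorem to the Lie algebra
spanned by the multiplications. The commutator of two multiplications is only
a \textit{sum} of multiplications, and the Engel identity does not say that
such sums are nilpotent.

We solve the problem for all $n \ge 3$ and all rings of scalars
(Corollary \ref{cor-engel}). This follows from a criterion which mentions no
identity. Let $W$ be generated by a finite set $Y$. For each $(n-2)$-tuple $c$
from $Y$, let $L_c$ be the subalgebra of the Lie algebra $W(c)$ generated by
$Y$. Then $W$ is nilpotent iff each multiplication by monomials in $Y$ is
nilpotent and these finitely many $L_c$ are nilpotent
(Theorem \ref{thm-main}). The criterion also settles the Kurosh problem for
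$n$-Lie algebras whose multiplications are algebraic of bounded degree
(Corollary \ref{cor-kurosh}).

In characteristic $0$ we prove more. There it is enough that, for each such
$c$, the set $\{D(y,c) : y \in Y\}$ be nilpotent (Theorem \ref{thm-zero}).
This fails in every positive characteristic, and the uniform bound $k$ in the
Engel identity cannot be dropped over any field (see Section \ref{sec-ex}).

One step below resembles an argument of Kinyon, Kunen, and Phillips
\cite[Theorem 4.4 and \S5]{KKP}, which builds on Bruck and Paige \cite{BP}.
In a conjugacy closed loop, the associator is symmetric, and its first
argument is governed by an automorphism. Moving each argument in turn into
that place, they show that associativity can be tested on generators. An
$n$-Lie bracket has the linear versions of these two properties, and the same
move gives an exchange law for multiplications (Lemma \ref{lemma-ids}). That
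law is well known. The new step is to deduce from it that the multiplication
algebra of $W$ grows no faster than $W$ itself (Section \ref{sec-mult}), which
forces a non-nilpotent graded $W$ to have a non-nilpotent quotient of finite
dimension (Section \ref{sec-quot}).

Zelmanov's theorem is used only in the corollaries to Theorem \ref{thm-main}.
We obtain no explicit bound on the nilpotency class. We also do not decide
whether, in characteristic $0$, the class is bounded independently of the
number of generators, as it is for Lie algebras \cite{ZD}.


\section{Background}
\label{sec-back}

We write $X^{[j]}$ for the set of $j$-tuples from $X$. When sets occur as
arguments of $D$, the linear span is meant; for example, $D(X^{[r-1]},e)$ is
spanned by the $D(x_1,\ldots,x_{r-1},e)$ with all $x_i \in X$. Products of
sets also denote spans. If $x$ is a tuple, then $\hat x_i$ is $x$ with its
$i^{\mathrm{th}}$ entry deleted. For operators,
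$[\alpha,\beta] = \alpha\beta - \beta\alpha$.

The following two identities are the ones used in \cite{KAS} to define
representations. The second is the exchange law.

\begin{lemma}
\label{lemma-ids}
Let $\delta$ be a derivation of $W$, and let $a \in W^{[r]}$,
$x \in W^{[n]}$, and $c \in W^{[n-2]}$. Then
\begin{align}
[D(a),\delta] &= \sum_{i=1}^{r} D(a_1,\ldots,a_i\delta,\ldots,a_r) ,
  \label{eq-comm} \\
D([x_1,\ldots,x_n],c) &= \sum_{i=1}^{n} (-1)^{i-1} D(x_i,c)\, D(\hat x_i) .
  \label{eq-exch}
\end{align}
\end{lemma}
\begin{proof}
(\ref{eq-comm}) says that $\delta$ is a derivation. For (\ref{eq-exch}), apply
the derivation $D(z,c)$ to $[x_1,\ldots,x_n]$:
\[
[x_1,\ldots,x_n] D(z,c) = \sum_i (-1)^{i-1} x_i D(z,c) D(\hat x_i) .
\]
Now move $z$ into the first place on both sides, using $uD(z,c) = -zD(u,c)$.
\end{proof}

Through the end of Section \ref{sec-engel}, we assume that $n \ge 3$ and that
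$W$ is generated by a finite set $Y$. A \textit{monomial} is an iterated
bracket of members of $Y$. Its \textit{degree} is the number of brackets in
it, so the generators have degree $0$.

\begin{definition}
$R$ is the associative algebra generated by $1$ and all the multiplications of
$W$. We let $A = D(Y^{[r]})$, and $K_c = D(Y,c)$ for $c \in Y^{[n-2]}$.
\end{definition}

Since the bracket is alternating, the ideals of $W$ are exactly its
$R$-submodules.

\begin{lemma}
\label{lemma-gen}
\mbox{}
\begin{itemize}
\item[1.] If $a_1,\ldots,a_r$ are monomials whose degrees add up to $j$, then
$D(a) \in A^{j+1}$. Hence $R = \sum_{j \ge 0} A^j$.
\item[2.] The monomials of degree $k$ span $YA^k$. Hence $W$ is nilpotent iff
$A$ is nilpotent, iff all monomials of some degree vanish.
\item[3.] $D(b,W^{[n-2]}) \subseteq D(b,Y^{[n-2]})R$ for every $b \in W$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1) and (3), induct on the total degree of the monomial arguments. If one
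of them is a bracket, move it into the first place and apply (\ref{eq-exch}).
For (2), use (1) and $[x_1,\ldots,x_n] = x_1 D(\hat x_1)$.
\end{proof}

\begin{lemma}
\label{lemma-K}
If $L_c$ is nilpotent, and $D(m,c)$ is nilpotent for every monomial $m$, then
$K_c$ is nilpotent.
\end{lemma}
\begin{proof}
List as $m_1,\ldots,m_s$ the iterated brackets of members of $Y$ in $W(c)$
whose lengths $|m_i|$ are at most the class of $L_c$. By (\ref{eq-comm}),
$[D(m_i,c),D(m_j,c)] = D([m_i,m_j,c],c)$. So, by reordering, any product of
$N$ operators $D(y,c)$ is a linear combination of products
$D(m_1,c)^{k_1}\cdots D(m_s,c)^{k_s}$ with $\sum k_i |m_i| = N$. For large
$N$, all of these vanish.
\end{proof}

Let $W_k$ be the span of the monomials of degree $k$. We call $W$
\textit{graded} iff the sum of the $W_k$ is direct. As in \cite[\S3]{ZC}, we
can pass to a graded algebra by keeping only homogeneous relations.

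\begin{definition}
$\widehat W$ is the free $n$-Lie algebra over $\ZZ$ on the set $Y$, modulo the
ideal generated by the monomials which vanish in $W$.
\end{definition}

\begin{lemma}
\label{lemma-cover}
\mbox{}
\begin{itemize}
\item[1.] For each field $\FF$, the algebra $\widehat W \otimes \FF$ is graded.
If some $K_c$, or some multiplication by monomials, is nilpotent on $W$, then
it is nilpotent on $\widehat W \otimes \FF$.
\item[2.] If every $\widehat W \otimes \FF$ is nilpotent, then so is $W$. When
$W$ is an algebra over a field of characteristic $0$, the case $\FF = \CC$
suffices.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), the defining relations are homogeneous, and the nilpotence conditions
say that certain monomials vanish.

For (2), each $\widehat W_k$ is a finitely generated abelian group. The case
$\FF = \CC$ shows that some $\widehat W_k$ is killed by an integer $s > 0$.
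Thus $s$ kills the monomials of degree $k$ in $W$, which proves the statement
for characteristic $0$. In general, Lemma \ref{lemma-gen}(2) shows that $s$
kills $\widehat W_j$ for all $j \ge k$. For large $j$, we also have
$\widehat W_j = p\widehat W_j$ for every prime $p \mid s$, and then
$\widehat W_j = 0$.
\end{proof}

We shall quote two theorems.

\begin{theorem}[Zelmanov]
\label{thm-zel}
\mbox{}
\begin{itemize}
\item[1.] A finitely generated $k$-Engel Lie ring is nilpotent \cite{ZA, ZB}.
\item[2.] Suppose that a finitely generated Lie algebra over a field satisfies
a polynomial identity, and that the generators and all their iterated brackets
are ad-nilpotent. Then the algebra is nilpotent \cite[Theorem 1.1]{ZC}.
\end{itemize}
\end{theorem}

An ideal $I$ is \textit{solvable} iff repeatedly replacing $I$ by
$[I,\ldots,I]$ leads to $0$.

\begin{theorem}[Ling \cite{LIN}]
\label{thm-ling}
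For $n \ge 3$, a finite-dimensional complex $n$-Lie algebra with no non-zero
solvable ideal is a direct sum of simple ideals. Each of these is isomorphic to
$\CC^{n+1}$ with the vector product, defined from the standard bilinear form by
$\langle [x_1,\ldots,x_n], z\rangle = \det(x_1,\ldots,x_n,z)$.
\end{theorem}


\section{The Multiplication Algebra}
\label{sec-mult}

In this section, $W$ is a graded algebra over a field, and $\nu \ge 1$ is an
integer such that $K_c^\nu = 0$ for all $c \in Y^{[n-2]}$. Let $t = |Y|^{n-2}$.
The algebra $R$ is graded by the finite-dimensional spaces $R_j = A^j$. We use
the notations $W_{\ge k}$, $W_{\le k}$, and $R_{\le k}$ for the evident sums
of components.

\begin{definition}
$E_k = D(W_{\ge k}, W^{[n-2]})R$.
\end{definition}

By (\ref{eq-comm}), each $E_k$ is a graded two-sided ideal of $R$. It lies in
degrees greater than $k$, and $E_0$ has codimension $1$.

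For the next two lemmas, fix $k \ge 0$ and $b \in W_k$, and compute in
$R/E_{k+1}$. Let $\theta(c)$ be the image of $D(b,c)$, and let $\Theta$ be the
span of the $\theta(c)$ for $c \in Y^{[n-2]}$. All of $\Theta$ lies in degree
$k+1$.

\begin{lemma}
\label{lemma-central}
$\Theta$ is central in $R/E_{k+1}$, and $\theta(c)A \subseteq K_c\Theta$ for
each $c \in Y^{[n-2]}$.
\end{lemma}
\begin{proof}
Apply (\ref{eq-comm}) with $\delta = D(b,c)$. Each $a_i\delta$ is in
$W_{\ge k+1}$, so $[D(a),\delta] \in E_{k+1}$. Hence $\theta(c)$ is central.

Next, let $y \in Y^{[r]}$, and apply (\ref{eq-exch}) to the bracket
$[b,y_1,\ldots,y_r]$. The left side is in $E_{k+1}$, so
\[
\theta(c) D(y) = \sum_{i=1}^r (-1)^{i-1} D(y_i,c)\,\theta(\hat y_i) ,
\]
and this lies in $K_c\Theta$.
\end{proof}

So $\theta(c)$ converts an arbitrary factor from $A$ into a factor from $K_c$,
but is itself replaced by other members of $\Theta$. We deal with these one
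at a time.

\begin{lemma}
\label{lemma-key}
$\Theta A^{t\nu} = 0$.
\end{lemma}
\begin{proof}
List the tuples in $Y^{[n-2]}$ as $c^1,\ldots,c^t$, and let
$T_i = \sum_{j \le i} \theta(c^j)R$. By Lemma \ref{lemma-central}, this is a
graded two-sided ideal of $R/E_{k+1}$. We prove by downward induction on $i$
that $\Theta A^{(t-i)\nu} \subseteq T_i$. The case $i = t$ is clear, and the
case $i = 0$ is the lemma.

Assume the statement for some $i \ge 1$. Put $s = (t-i)\nu$ and $K = K_{c^i}$,
and compute modulo $T_{i-1}$. The component of $T_i$ in degree $k+1+s$ is then
$\theta(c^i)A^s$, so that $\Theta A^s = \theta(c^i)A^s$. By
Lemma \ref{lemma-central}, for every $j \ge 0$,
\[
\Theta A^s K^j A \;=\; A^s K^j\, \theta(c^i) A \;\subseteq\;
A^s K^{j+1} \Theta \;=\; \Theta A^s K^{j+1} .
\]
Applying this $\nu$ times gives
$\Theta A^{s+\nu} \subseteq \Theta A^s K^\nu = 0$ modulo $T_{i-1}$.
\end{proof}

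The exponent $t\nu$ does not depend on $k$ or $b$, and this yields:

\begin{theorem}
\label{thm-growth}
There is a constant $M$ such that $\dim R_{\le N} \le 1 + M \dim W_{\le N}$
for all $N$.
\end{theorem}
\begin{proof}
Let $M = t \sum_{j < t\nu} \dim A^j$. By Lemma \ref{lemma-gen}(3),
$E_k/E_{k+1}$ is the sum of the spaces $\Theta R$, as $b$ runs over a basis of
$W_k$. By Lemma \ref{lemma-key}, each of these has dimension at most $M$.
Hence $\dim R/E_{N+1} \le 1 + M\dim W_{\le N}$. Finally,
$R_{\le N} \cap E_{N+1} = 0$.
\end{proof}


\section{Finite-Dimensional Quotients}
\label{sec-quot}

We keep the hypotheses of Section \ref{sec-mult}. Call $W$ \textit{just
infinite} iff it has infinite dimension and each non-zero graded ideal has
finite codimension. An \textit{annihilator} is a set of the form
$X^\perp = \{u \in R : Xu = 0\}$, where $X$ is a set of homogeneous elements of
$W$, or the span of such a set. Annihilators are graded right ideals.

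\begin{lemma}
\label{lemma-chain}
If $W$ is just infinite and $J_0 \subsetneq J_1 \subsetneq \cdots \subsetneq J_h$
are annihilators, then $h \le M$.
\end{lemma}
\begin{proof}
For each $i < h$, choose a homogeneous $x$, of degree $d$ say, with $xJ_i = 0$
and $xJ_{i+1} \ne 0$. Then $xJ_{i+1}$ is a non-zero graded ideal of $W$, so it
has some finite codimension $C_i$. The map $u \mapsto xu$ takes
$(J_{i+1}/J_i)_{\le N}$ onto $(xJ_{i+1})_{\le N+d}$. Therefore
\[
\dim (J_{i+1}/J_i)_{\le N} \;\ge\; \dim W_{\le N} - C_i .
\]
Summing over $i$ and using Theorem \ref{thm-growth}, we get
$(h-M)\dim W_{\le N} \le 1 + \sum C_i$ for all $N$. Since $\dim W_{\le N}$ is
unbounded, $h \le M$.
\end{proof}

\begin{theorem}
\label{thm-quot}
Let $W$ be a graded algebra over a field, with every $K_c$ nilpotent. If $W$
is not nilpotent, then some finite-dimensional quotient of $W$ is not
nilpotent.
\end{theorem}
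\begin{proof}
By Lemma \ref{lemma-gen}(2), a graded ideal has finite codimension iff it
contains some $W_k$. Each $W_k$ is finite-dimensional, so by Zorn's Lemma there
is a maximal graded ideal of infinite codimension. Factoring it out, we may
assume that $W$ is just infinite.

By Lemma \ref{lemma-chain}, the ascending chain of the $(W_{\ge s})^\perp$ has
a constant value $P$ for $s \ge s_0$. Note that $P \ne R = \emptyset^\perp$.
Every annihilator $X^\perp$ with $X \subseteq W_{\ge s_0}$ contains $P$. By the
same lemma, we may choose $J$ minimal among those which differ from $P$.

Let $v \in W_{\ge s_0}$ be homogeneous with $vJ \ne 0$. The minimality of $J$
gives $J \cap \{v\}^\perp = P$, so $u \mapsto vu$ induces an isomorphism of
$R$-modules from $J/P$ onto $vJ$. There are such $v$ of arbitrarily large
degree, because $J$ is not contained in any $(W_{\ge s})^\perp$. Take two of
them, $v$ and $v'$, with $d = \deg v' - \deg v > 0$. Then
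$\tau : vu \mapsto v'u$ is an isomorphism of $R$-modules from $vJ$ onto $v'J$
which raises degrees by $d$. Both of these ideals contain $W_{\ge s}$ for some
$s$. So $\tau$ maps $W_j$ bijectively onto $W_{j+d}$ for all $j \ge s$.

Let $U = \{x - x\tau : x \in W_{\ge s}\}$. This is an $R$-submodule, and hence
an ideal. It has finite codimension, since $W = W_{\le s+d} + U$. It contains
no non-zero homogeneous element, since for $x \ne 0$, both the lowest component
of $x$ and the highest component of $x\tau$ survive in $x - x\tau$. Thus no
$W_k$ lies in $U$, and $W/U$ is not nilpotent.
\end{proof}


\section{Engel Algebras}
\label{sec-engel}

We need Kasymov's theorem in a form which assumes nilpotence only on
monomials. The proof adapts Jacobson's argument for weakly closed sets
\cite[Chapter II]{JAC}.

\begin{lemma}
\label{lemma-finite}
If $W$ is finite-dimensional over a field $\FF$, and every multiplication by
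monomials is nilpotent, then $W$ is nilpotent.
\end{lemma}
\begin{proof}
We show by induction on $j \le r$ that $D(W^{[j]},e)$ is nilpotent for every
$(r-j)$-tuple $e$ of monomials. The case $j = 0$ is the hypothesis. Fix
$j \ge 1$ and $e$. Among the subspaces $J$ spanned by monomials, choose one
which is maximal subject to the condition that $B = D(J^{[j]},e)$ is nilpotent
and $JB \subseteq J$. (The zero subspace qualifies.)

Suppose that $J \ne W$. The nilpotent space $B$ is spanned by operators which
take monomials to monomials, so there is a monomial $f \notin J$ with
$fB \subseteq J$. Let $J' = J + \FF f$ and $C = D(J^{[j-1]},f,e)$, so that
$D(J'^{[j]},e) = B + C$. Since the bracket is alternating, $JC = fB \subseteq J$,
and $C$ kills $f$ and the entries of $e$. Hence $J'(B+C) \subseteq J'$, and
$[B,C] \subseteq B$ by (\ref{eq-comm}).

By induction, $C$ is nilpotent; say $B^s = C^s = 0$. Consider a product of
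$s^2$ factors, each from $B$ or from $C$. If at least $s$ are from $B$, then it
lies in $B^sR = 0$, because $CB \subseteq BC + B$. Otherwise it has $s$
consecutive factors from $C$. So $B + C$ is nilpotent, contrary to the
maximality of $J$.
\end{proof}

\begin{theorem}
\label{thm-main}
Let $n \ge 3$, and let $W$ be an $n$-Lie algebra over any commutative ring,
generated by a finite set $Y$. Then $W$ is nilpotent iff
\begin{itemize}
\item[1.] $D(a_1,\ldots,a_r)$ is nilpotent whenever the $a_i$ are monomials, and
\item[2.] the Lie algebra $L_c$ is nilpotent for each $c \in Y^{[n-2]}$.
\end{itemize}
\end{theorem}
\begin{proof}
Both conditions are clearly necessary. If they hold, then every $K_c$ is
nilpotent by Lemma \ref{lemma-K}. Let $\FF$ be any field. By
Lemmas \ref{lemma-cover}(1) and \ref{lemma-finite}, all finite-dimensional
quotients of $\widehat W \otimes \FF$ are nilpotent. Hence
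$\widehat W \otimes \FF$ is nilpotent by Theorem \ref{thm-quot}, and $W$ is
nilpotent by Lemma \ref{lemma-cover}(2).
\end{proof}

\begin{corollary}
\label{cor-engel}
Every $k$-Engel $n$-Lie algebra with $m$ generators is nilpotent, of class
bounded in terms of $n$, $k$, and $m$.
\end{corollary}
\begin{proof}
Each $L_c$ is $k$-Engel, so it is nilpotent by Theorem \ref{thm-zel}(1), and
Theorem \ref{thm-main} applies. For the bound, take the class of the free
$k$-Engel $n$-Lie algebra over $\ZZ$ on $m$ generators.
\end{proof}

Using Theorem \ref{thm-zel}(2) instead, we get its $n$-ary form:

\begin{corollary}
\label{cor-pi}
Over a field, $W$ is nilpotent if every multiplication by monomials is
nilpotent and each $L_c$ satisfies a polynomial identity.
\end{corollary}

An operator is \textit{algebraic} iff it is a root of a non-zero polynomial.

\begin{corollary}
\label{cor-kurosh}
Over a field, $W$ is finite-dimensional if every multiplication by monomials is
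algebraic and each $L_c$ satisfies a polynomial identity. In particular, this
holds if all multiplications are algebraic of degree at most $k$.
\end{corollary}
\begin{proof}
Filter $W$ by the spaces $W_0 + \cdots + W_j$. The associated graded algebra
$\gr W$ is generated by $Y$. If a linear combination of monomials vanishes in
$W$, then its part of highest degree vanishes in $\gr W$. So the
multiplications by monomials become nilpotent in $\gr W$, and any multilinear
identity of $L_c$ holds in the corresponding Lie algebra for $\gr W$. By
Corollary \ref{cor-pi}, $\gr W$ is nilpotent, and hence
$\dim W = \dim \gr W$ is finite.

For the last statement, let $\alpha = \ad x$ and $\beta = \ad y$ in $L_c$. The
operators $1,\alpha,\ldots,\alpha^k$ are linearly dependent, so $L_c$ satisfies
the non-trivial identity
$\sum_\pi \mathrm{sgn}(\pi)\, z\,\alpha^{\pi(0)}\beta\alpha^{\pi(1)}\beta
\cdots \beta\alpha^{\pi(k)} = 0$, where $\pi$ runs over the permutations of
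$\{0,\ldots,k\}$.
\end{proof}


\section{Characteristic Zero}
\label{sec-zero}

We now show that in characteristic $0$, the nilpotence of the $K_c$ is the only
condition needed. In view of Theorem \ref{thm-quot}, this is a question about
finite-dimensional algebras.

\begin{lemma}
\label{lemma-hyper}
Let $n \ge 3$, and let $W$ be a finite-dimensional complex $n$-Lie algebra with
a minimal ideal $N$ such that $W/N$ is nilpotent and $[N,\ldots,N] = 0$. Then
$ND(I^{[r]}) = 0$ for some ideal $I$ of codimension at most $1$.
\end{lemma}
\begin{proof}
Choose an ideal $I \supseteq N$ which is maximal subject to $ND(I^{[r]}) = 0$,
and suppose that its codimension is at least $2$. Since $W/I$ is nilpotent,
there are $e,f$, independent modulo $I$, such that each multiplication
$\delta$ satisfies $e\delta \in I$ and $f\delta \in \kappa(\delta)e + I$ for
some scalar $\kappa(\delta)$.

For $a \in I^{[r-1]}$, let $\alpha(a)$ and $\beta(a)$ be the restrictions to
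$N$ of $D(a,e)$ and $D(a,f)$. Extend $\alpha$ and $\beta$ linearly to tensors,
on which $\delta$ acts by the product rule. By (\ref{eq-comm}), we have on $N$:
\begin{equation}
\label{eq-ab}
[\alpha(a),\delta] = \alpha(a\delta) , \qquad
[\beta(a),\delta] = \beta(a\delta) + \kappa(\delta)\alpha(a) .
\end{equation}
Since $I + \CC e$ is an ideal, the maximality of $I$ gives $\alpha \ne 0$. By
(\ref{eq-ab}), the common kernel of the $\alpha(a)$ and the sum of their images
are ideals. So they are $0$ and $N$, respectively.

Let $a,b \in I^{[r-1]}$, and apply (\ref{eq-exch}) to $D([e,f,a],b)$. Every
term with a factor from $D(I^{[r]})$ vanishes on $N$, and what remains is
$\alpha(b)\beta(a) = \beta(b)\alpha(a)$. Hence, if $\sum v_i\alpha(b_i) = 0$,
then $\sum v_i\beta(b_i)$ is killed by all the $\alpha(a)$, and so is $0$. Thus
there is an operator $\varphi$ on $N$ with $\beta(b) = \alpha(b)\varphi$ for
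all $b$.

Now (\ref{eq-ab}) gives $\alpha(a)[\varphi,\delta] = \kappa(\delta)\alpha(a)$,
so $[\varphi,\delta]$ is the scalar $\kappa(\delta)$ on $N$. Taking traces,
$\kappa(\delta) = 0$. By Schur's Lemma, $\varphi$ is a scalar $\lambda$. Then
$I' = I + \CC(f - \lambda e)$ is an ideal with $ND(I'^{[r]}) = 0$, contrary to
the choice of $I$.
\end{proof}

In the next lemma, $Y$ need not generate $W$; the spaces $A$ and $K_c$ are
defined as before.

\begin{lemma}
\label{lemma-complex}
Let $n \ge 2$, and let $Y$ be a finite subset of a finite-dimensional complex
$n$-Lie algebra $W$. If every $K_c$ is nilpotent on $W$, then so is $A$.
\end{lemma}
\begin{proof}
Induct on $n$. For $n = 2$, the tuple $c$ is empty and $A = K_c$. Let $n \ge 3$.

We may assume that $Y$ generates $W$. To see this, let $V$ be the subalgebra
generated by $Y$, let $Z$ be a basis of $W$, and let $\epsilon^2 = 0$. The
subalgebra $V + \epsilon W$ of $W \otimes \CC[\epsilon]$ is generated by
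$Y \cup \epsilon Z$. Modulo $\epsilon$, each of the new spaces $K_c$ is zero or
is one of the old ones, so it is nilpotent. If $V + \epsilon W$ is nilpotent,
then $A$ is nilpotent on $\epsilon W$, and hence on $W$.

For each $y \in Y$, the induction hypothesis applied to $W(y)$ shows that
$B_y = D(Y^{[r-1]},y)$ is nilpotent. Suppose that $W$ is not nilpotent. Passing
to a quotient, we may assume that all its proper quotients are nilpotent. Then
$W$ has a unique minimal ideal $N$, and $A$ is not nilpotent on $N$.

First assume that $[N,\ldots,N] = 0$, and take $I$ from
Lemma \ref{lemma-hyper}. Then $I \ne W$, so $W = I \oplus \CC y$ for some
$y \in Y$. Given $y_1,\ldots,y_r \in Y$, choose scalars with
$y_i - \lambda_i y \in I$. The operator
$D(y_1 - \lambda_1 y,\ldots,y_r - \lambda_r y)$ vanishes on $N$. Expanding it,
we see that $D(y_1,\ldots,y_r)$ agrees on $N$ with a member of $B_y$. So $A$ is
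nilpotent on $N$, a contradiction.

Otherwise $[N,\ldots,N] = N$, so no non-zero ideal is solvable. By
Theorem \ref{thm-ling}, $W$ is $\CC^{n+1}$ with the vector product. There,
\[
\tr D(a)D(b) = -2\det(\langle a_i,b_j\rangle) \qquad (a,b \in W^{[r]}),
\]
as one checks on an orthonormal basis. Since $Y$ generates $W$, it contains $n$
independent vectors $y_1,\ldots,y_n$. They span a hyperplane, so their Gram
matrix has rank at least $n-1$. Hence $\tr D(a)D(b) \ne 0$ for two
$(n-1)$-tuples $a,b$, each listing distinct vectors $y_i$. Since $n \ge 3$,
these tuples have a common entry $y$. But then $D(a)$ and $D(b)$ both lie in
the nilpotent space $B_y$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm-zero}
Let $n \ge 3$, and let $W$ be an $n$-Lie algebra over a field of characteristic
$0$, generated by a finite set $Y$. Then $W$ is nilpotent iff
$\{D(y,c) : y \in Y\}$ is nilpotent for each $c \in Y^{[n-2]}$.
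\end{theorem}
\begin{proof}
Assume that every $K_c$ is nilpotent. By Lemmas \ref{lemma-cover}(1) and
\ref{lemma-complex}, all finite-dimensional quotients of
$\widehat W \otimes \CC$ are nilpotent. Now use Theorem \ref{thm-quot} and
Lemma \ref{lemma-cover}(2). The converse is clear.
\end{proof}


\section{Examples}
\label{sec-ex}

A standard construction raises the arity by one. Given an $m$-Lie algebra $V$
over a field $\FF$, define an alternating bracket on $V \oplus \FF e$ by
\[
[x_1,\ldots,x_m,e] = [x_1,\ldots,x_m] , \qquad [x_1,\ldots,x_{m+1}] = 0
\qquad (x_i \in V) .
\]
The operator $D(x_1,\ldots,x_{m-1},e)$ is a derivation of $V$ which kills $e$,
while $D(x_1,\ldots,x_m)$ kills $V$ and maps $e$ into $V$. Both are derivations
of the new bracket. Starting from a Lie algebra $\GG$ and doing this $n-2$
times, we get an $n$-Lie algebra $\GG^+$. Each of its multiplications maps
$\GG^+$ into $\GG$, and acts on $\GG$ as some $\ad z$.

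If $\GG$ is $k$-Engel, then $\GG^+$ is $(k+1)$-Engel. So
Corollary \ref{cor-engel}, for any one $n$, contains the local nilpotence of
Engel Lie algebras. Also, Cohn \cite{COH} found non-nilpotent Engel Lie algebras
in characteristic $p$. Hence the bound in that corollary must depend on the
number of generators.

Next, let $\GG$ be the Lie algebra generated by the generators of one of
Golod's finitely generated nil algebras of infinite dimension \cite{GOL}. Every
$\ad z$ is nilpotent, and $\GG$ has infinite dimension by the
Poincar\'e--Birkhoff--Witt theorem. Thus $\GG^+$ is finitely generated and each
of its multiplications is nilpotent, but it is not nilpotent. So condition (2)
cannot be omitted from Theorem \ref{thm-main}.

Finally, let $\FF$ have characteristic $p > 0$. The Jacobian determinant makes
$\FF[x,y,z]/(x^p,y^p,z^p)$ into a $3$-Lie algebra \cite{FIL}. Let $W$ be the
subalgebra generated by $Y = \{x,y,z,xyz\}$. The space $K_x$ is spanned by
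$\partial_y$, $\partial_z$, and $x(y\partial_y - z\partial_z)$. A product of
these vanishes if it has $p$ factors of the third kind, or $2p-1$ consecutive
factors of the first two kinds. So $K_x$ is nilpotent, as are $K_y$ and $K_z$.
The members of $K_{xyz}$ raise the degrees of polynomials, so $K_{xyz}$ is
nilpotent too. However, $[x,y,xyz] = xy$ and $[x,xy,z] = x$, so $W$ is not
nilpotent. Thus Theorem \ref{thm-zero} fails in characteristic $p$, and
condition (1) cannot be omitted from Theorem \ref{thm-main}.


\end{document}
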